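\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mN}{\mathbb N}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ainf}{$A_\infty$}
\newcommand{\dainf}{$dA_\infty$}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
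\title{Small minimal models for dg-algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagave proved that a dga over a commutative ring $k$ has a minimal derived $A_\infty$-algebra model, carried by some projective resolution of its homology. We show that such a model can be as short as any nonzero-length bound on the projective dimension of the homology allows. It can moreover be chosen finitely generated over $k$ if and only if the homology has a finite resolution by finitely generated projective modules. Any two small models receive equivalences from a third one.

The corresponding statement for degreewise finitely generated homology holds if the homology is bounded on at least one side. We show that it fails without this condition, already over the integers.
\end{abstract}
\maketitle

\section{Introduction}

Over a field, the homology of a differential graded algebra carries a minimal $A_\infty$-structure that remembers the quasi-isomorphism type of the dga. This is Kadeishvili's theorem \cite{Ka}. Much of its use comes from the size of the model: if the homology is finite dimensional, the dga is replaced by a finite dimensional object.

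Sagave extended the theorem to an arbitrary commutative ground ring $k$ \cite[Theorem 1.1]{Sa}. A \emph{minimal model} of a dga $A$ is now a termwise projective $(\mN,\mZ)$-bigraded module $E$ with operations $m_{ij}$ forming a minimal derived $A_\infty$-algebra (\dainf-algebra), together with an $E_2$-equivalence $E\to A$. The \emph{columns} $E_s=E_{s*}$ form a projective resolution of $H_*(A)$. Sagave proves that a minimal model exists, that it is well defined up to zig-zags of $E_2$-equivalences, and that it determines $A$. Cirici, Egas Santander, Livernet and Whitehouse identified \dainf-algebras with split filtered \ainf-algebras \cite{CELW}. Maes and Muro extended existence and uniqueness to algebras over Koszul operads \cite{MM}, and Muro applied this to Massey products \cite{Mu}.

The general constructions in \cite{Sa} and \cite{MM} start from a cofibrant replacement. They bound neither the number of columns nor the size of a column, and small models are found in those papers one example at a time. The present paper proves such bounds in general. We say that $E$ has \emph{length at most $\ell$} if $E_s=0$ for $s>\ell$. A graded module $M$ is \emph{finite} if $\bigoplus_tM_t$ is finitely generated, and \emph{degreewise finite} if each $M_t$ is.

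\begin{theorem}\label{thm:main}
Let $A$ be a dga over a commutative ring $k$, and let $\ell\geq1$ be an integer. Let $\cP$ be one of the following classes of projective graded $k$-modules:
\begin{enumerate}[(a)]
\item all of them,
\item the finite ones,
\item those which are degreewise finite and bounded below,
\item those which are degreewise finite and bounded above.
\end{enumerate}
Then $A$ has a minimal model of length at most $\ell$ with columns in $\cP$ if and only if the graded module $H_*(A)$ has a resolution of length at most $\ell$ by modules in $\cP$. Any two such models $E$ and $E'$ admit $E_2$-equivalences $E\leftarrow X\to E'$ from a third such model.
\end{theorem}

The condition is plainly necessary, so the content is that the multiplicative structure of $A$ imposes no further restriction. For instance, every dga over $\mZ$ has a minimal model with two columns. If its homology is finite, the model can be taken to be a free abelian group of finite rank. Length $0$ is the case of Kadeishvili's theorem, see Remark \ref{rem:zero}.

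The main step in the proof is to construct the column $E_0$. For this we need a \emph{cover} of $A$, that is, a dga with projective homology and a map to $A$ that is onto in homology. Free algebras give covers, but these are hardly ever finite. We instead form a homotopy pullback of $A$ and the endomorphism algebra of a projective module mapping onto $H_*(A)$. This lowers the projective dimension of the homology by one and preserves its finiteness properties, so it can be iterated. The other columns are then obtained by attaching cells, and the length is cut down by coarsening a filtration.

There is also a result for homology of infinite projective dimension.

\begin{theorem}\label{thm:noeth}
Let $k$ be noetherian, and let $A$ be a dga with degreewise finite homology. Assume one of the following.
\begin{enumerate}[(i)]
\item $H_*(A)$ is bounded below or bounded above, and $k$ is a quotient of a regular noetherian ring of finite Krull dimension.
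\item $H_*(A)$ is concentrated in degrees $\geq0$ or in degrees $\leq0$.
\end{enumerate}
Then $A$ has a minimal model in which every $E_{st}$ is finitely generated. If $H_*(A)$ is finite in case (i), all columns can be chosen finite.
\end{theorem}

Case (i) includes rings essentially of finite type over a field or over $\mZ$, and complete local rings. One would like to drop the boundedness conditions from both theorems. This is not possible.

\begin{theorem}\label{thm:counter}
There is a dga over $\mZ$ with zero differential and degreewise finite homology which has no minimal model whose column $E_0$ is degreewise finite.
\end{theorem}

Several ingredients are adapted from earlier work. The transfer argument is Kadeishvili's. It was used for bicomplexes in \cite[\S4]{Sa}, and over rings with strict units by Burke \cite{Bu} and Letz \cite{Le}, whose theorems involve no filtration and so do not yield \dainf-structures. Attaching cells in a second grading goes back to Halperin and Stasheff \cite{HS}. The bar-cobar construction is used for uniqueness in \cite{MM}. Pullbacks of endomorphism dgas appear, for a different purpose, in \cite[\S6]{Sa}. As far as we know, the finite covers of Section \ref{sec:covers} and the three theorems above are new.

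\subsection*{Organization}
Section \ref{sec:filt} translates \dainf-algebras into filtered algebras and introduces resolutions and their truncations. Covers are constructed in Section \ref{sec:covers}. Section \ref{sec:small} contains the proofs of Theorems \ref{thm:main} and \ref{thm:noeth}. In Section \ref{sec:ex} we give a rank estimate and an application to ordinary algebras, and we prove Theorem \ref{thm:counter}. The last section proves three lemmas stated in Section \ref{sec:filt}.

\subsection*{Notation and conventions}
Gradings are homological, we use the Koszul sign rule, and $\ot$ and $\Hom$ are taken over $k$ unless indicated otherwise. Algebras are unital. We write $S$ for the suspension, $T$ for the tensor algebra or coalgebra, and $H(A)$ for $H_*(A)$. For a graded module, $\pd M$ is the supremum of the projective dimensions of the $M_t$. A unit \emph{splits} if the unit map from $k$ is a split monomorphism of modules.

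\section{\dainf-algebras and filtered dgas}\label{sec:filt}

An \ainf-algebra is a graded module $X$ with maps $b_n\colon(SX)^{\ot n}\to SX$ of degree $-1$, for $n\geq1$, such that the associated coderivation $b$ of $TSX$ has square zero. A morphism is a family of maps $f_n\colon(SX)^{\ot n}\to SY$ of degree $0$ whose associated coalgebra map $f$ commutes with $b$. It is \emph{strict} if $f_n=0$ for $n\geq2$.

All units are strict. Write $u=S1$ and call a word in $TSX$ \emph{degenerate} if one of its letters is $u$. We require
\begin{equation}\label{eq:unit}
\begin{gathered}
b_2(u\ot z)=z,\qquad b_2(z\ot u)=-(-1)^{|z|}z,\qquad f_1(u)=u,\\
b_n\ (n\neq2)\text{ and }f_n\ (n\geq2)\text{ vanish on degenerate words.}
\end{gathered}
\end{equation}
A dga is an \ainf-algebra with $b_1(Sa)=-S(da)$, $b_2(Sa\ot Sa')=(-1)^{|a|}S(aa')$, and $b_n=0$ for $n\geq3$.

A \emph{filtration} is an exhaustive chain $0=F_{-1}X\subset F_0X\subset F_1X\subset\cdots$ with $1\in F_0X$. Structure maps and morphisms have to preserve it, where filtration degrees add in tensor products. A dga without a specified filtration is given the trivial one, $F_0A=A$. We write
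\[E^1_{st}(X)=H_{s+t}(F_sX/F_{s-1}X)\]
for the first page of the spectral sequence, and $E^1_s(X)$ for its $s$-th column, graded by $t$. A morphism is an \emph{$E_r$-equivalence} if it induces an isomorphism on the $r$-th page. An $E_1$-equivalence is thus a morphism that is a quasi-isomorphism on every $F_s$.

For an $(\mN,\mZ)$-bigraded module $E$, filter the total module $\Tot E$ by $F_s=\bigoplus_{r\leq s}E_r$. By \cite[Theorem 4.56]{CELW}, see also \cite[Corollary 5.21]{MM}, the \dainf-structures on $E$ and their morphisms are the same as the filtered \ainf-structures on $\Tot E$ and their morphisms. Up to sign, $m_{ij}$ is the component of $b_j$ lowering $s$ by $i$, and likewise for morphisms. The unit conditions of \cite{Sa} become \eqref{eq:unit}. We use this description throughout and omit $\Tot$ from the notation. Then $E$ is \emph{minimal} if its differential maps $F_s$ to $F_{s-1}$. In this case $E^1(E)=E$.

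\begin{definition}
A \emph{minimal model} of a dga $A$ is a termwise projective minimal \dainf-algebra $E$ whose unit $k\to E_{00}$ splits, together with an $E_2$-equivalence $E\to A$.
\end{definition}

The units of the models in \cite{Sa} split as well. The next three lemmas are filtered forms of standard facts. They are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:transfer}
Let $X$ be a filtered \ainf-algebra such that $E=E^1(X)$ is termwise projective and its unit splits. Then $E$ has a minimal \dainf-structure with a morphism $E\to X$ inducing the identity on $E^1$.
\end{lemma}

\begin{lemma}\label{lem:pullback}
Let $f\colon X\to B$ and $g\colon Y\to B$ be morphisms from filtered \ainf-algebras to a filtered dga. There is a filtered \ainf-algebra $Z=X\times^h_BY$ with strict projections to $X$ and $Y$, such that $F_sZ$ is the mapping fibre of $f_1-g_1\colon F_sX\oplus F_sY\to F_sB$. The two composites $Z\to B$ agree on $E^1$. If $g$ is an $E_1$-equivalence, so is $Z\to X$. If $f$ and $g$ are maps of dgas, then $Z$ is a dga.
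\end{lemma}

\begin{lemma}\label{lem:rect}
Let $E$ be a \dainf-algebra whose unit splits. There is a filtered dga $UE$ and an $E_1$-equivalence $\iota\colon E\to UE$ such that every morphism from $E$ to a dga $A$ is the composite of $\iota$ with a dga map $UE\to A$.
\end{lemma}

\begin{definition}
A \emph{resolution} of a dga $A$ is a filtered dga $B$ with a dga map $B\to A$ which is an $E_2$-equivalence. Equivalently, the augmented complex $E^1(B)\to H(A)\to0$ is exact.
\end{definition}

For any dga map $B\to A$ from a filtered dga we put
\[K_s(B)_t=\ker\bigl(H_{s+t}(F_sB)\to H_{s+t}(A)\bigr)\quad(s\geq0),\qquad K_{-1}(B)=H(A).\]
For $s\geq0$ we say that $K_s(B)$ \emph{dies} if it maps to zero in $H(F_{s+1}B)$.

\begin{lemma}\label{lem:syz}
Assume that $H(F_0B)\to H(A)$ is onto.
\begin{enumerate}[(i)]
\item If $s=0$, or if $s\geq1$ and $K_{s-1}(B)$ dies, there is an exact sequence
\[0\to K_s(B)\to E^1_s(B)\to K_{s-1}(B)\to0.\]
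\item $B$ is a resolution if and only if $K_s(B)$ dies for all $s\geq0$. In this case $B\to A$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear for $s=0$. For $s\geq1$, the kernel of $H(F_{s-1}B)\to H(F_sB)$ is exactly $K_{s-1}$. Its image therefore maps isomorphically onto $H(A)$, and so is a complement to $K_s$. The long exact sequence of the pair gives (i).

Write $j\colon H(F_sB)\to E^1_s$ and $\delta\colon E^1_{s+1}\to H(F_sB)$ for the maps in these long exact sequences, so that $d^1=j\delta$. If all $K_s$ die, the sequences in (i) splice to the augmented complex, which is thus exact. Also $H(B)=\operatorname{colim}H(F_sB)\cong H(A)$.

Conversely, let $B$ be a resolution and assume that $K_r$ dies for $r<s$. By (i), $j$ is injective on $K_s$. For $x\in K_s$ the element $j(x)$ is a cycle of the augmented complex, so $j(x)=j\delta(w)$ for some $w$. Now $\delta(w)$ vanishes in $H(F_{s+1}B)$ and hence lies in $K_s$. Thus $x=\delta(w)$, and $K_s$ dies.
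\end{proof}

For $\ell\geq1$, let $B^{[\ell]}$ be the dga $B$ with $F_s$ unchanged for $s<\ell$ and with $F_sB^{[\ell]}=B$ for $s\geq\ell$. This filtration is again multiplicative.

\begin{lemma}\label{lem:trunc}
If $B$ is a resolution of $A$, so is $B^{[\ell]}$. Its columns are $E^1_s(B)$ for $s<\ell$, the module $K_{\ell-1}(B)$ for $s=\ell$, and zero for $s>\ell$.
\end{lemma}
\begin{proof}
Since $B\to A$ is a quasi-isomorphism, $K_s(B^{[\ell]})=0$ for $s\geq\ell$. The other $K_s$ are unchanged and still die. Now apply Lemma \ref{lem:syz}.
\end{proof}

\section{Covering dgas by dgas with projective homology}\label{sec:covers}

\begin{definition}
A \emph{cover} of a dga $A$ is a dga map $C\to A$ such that $H(C)\to H(A)$ is onto, $H(C)$ is projective, and the unit of $H(C)$ splits.
\end{definition}

We may always replace $C$ by a cofibrant dga. Its underlying complex is then cofibrant \cite[Theorem 4.1]{SS}. A choice of representing cycles $H(C)\to C$ is a quasi-isomorphism of cofibrant complexes, hence a chain homotopy equivalence. Consequently, if $V$ is a projective graded module with zero differential, the free extension $C\langle V\rangle=\bigoplus_{n\geq0}C\ot(V\ot C)^{\ot n}$ has homology
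\begin{equation}\label{eq:kunneth}
H(C\langle V\rangle)=\bigoplus_{n\geq0}H(C)\ot\bigl(V\ot H(C)\bigr)^{\ot n}.
\end{equation}

Let $\cP$ be one of the classes (b), (c), (d) of Theorem \ref{thm:main}. We write $\cM(\cP)$ for the class of graded modules with a resolution of finite length by modules in $\cP$. A module $M$ belongs to it if and only if it is bounded in the relevant sense, $\pd M<\infty$, and each $M_t$ has a finite resolution by finitely generated projectives. Recall that this last property passes from two terms of a short exact sequence to the third \cite[Chapter III, \S6]{Ba}. Hence $\cM(\cP)$ is closed under extensions and under kernels of surjections between its members. Its projective members form the class $\cP$.

\begin{proposition}\label{prop:cover}
Let $\cP$ be one of the classes (b), (c), (d). Every dga $A$ with $H(A)\in\cM(\cP)$ has a cover with homology in $\cP$.
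\end{proposition}
\begin{proof}
Put $H=H(A)$ and $e=\pd H$. We construct a dga map $A'\to A$, onto in homology, such that $H(A')$ lies in $\cM(\cP)$, has split unit, and satisfies $\pd H(A')\leq\max(e-1,0)$. Applying the construction $\max(e,1)$ times proves the proposition.

We first choose a module $V\in\cP$ and a finite projective graded module $L$, both with maps to the cycles of $A$.
\begin{itemize}
\item In case (b), $V=0$ and $L$ maps onto $H$.
\item In case (c), $V$ lives in positive degrees and maps onto $H_{>0}$, and $L$ maps onto $H_{\leq0}$.
\item In case (d), $V$ lives in negative degrees and maps onto $H_{<0}$, and $L$ maps onto $H_{\geq0}$.
\end{itemize}
The tensor algebra $R=TV$, with zero differential, lies in $\cP$ and has a dga map to $A$. Consider the right $R$-module $P=(k\oplus L)\ot R$, which also lies in $\cP$. Let $o=1\ot1\in P$. Let $\pi\colon P\to A$ be the $R$-linear chain map given by $\pi(o)=1$ and by the chosen map on $L$. The induced map $\bar\pi\colon P\to H$ is onto. Its kernel $K$ lies in $\cM(\cP)$, and $\pd K\leq\max(e-1,0)$.

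The complex $M=\Hom_R(P,A)$ is a dg bimodule, with $A$ acting on the left and $\End_R(P)$ on the right. Form the triangular matrix dga
\[A'=\begin{pmatrix}A&S^{-1}M\\0&\End_R(P)\end{pmatrix}.\]
The element $\theta=S^{-1}\pi$ is a cycle of degree $-1$ with $\theta^2=0$. So we may replace the differential $d$ of $A'$ by $d+[\theta,-]$, and we do so. The projection $A'\to A$ is a map of dgas. For a diagonal element we have
\[[\theta,(a,\varphi)]=S^{-1}(\pi\varphi-a\pi).\]
Hence $A'$ is the mapping fibre of the chain map $A\oplus\End_R(P)\to M$ sending $(a,\varphi)$ to $\pi\varphi-a\pi$.

Since $P$ is induced from a projective $k$-module, $H(M)=\Hom_R(P,H)$, and the map $\End_R(P)\to\Hom_R(P,H)$ induced by $\bar\pi$ is onto. The long exact sequence gives
\[H(A')=\{(a,\varphi)\in H\times\End_R(P)\mid \bar\pi\varphi=a\bar\pi\}.\]
For such a pair, $a=\bar\pi\varphi(o)$. Consider the evaluation map $H(A')\to P$ sending $(a,\varphi)$ to $\varphi(o)$. It is onto: given $x\in P$, put $a=\bar\pi(x)$ and $\varphi(o)=x$, and let $\varphi|_L$ be any lift of $a\bar\pi|_L$. In particular $H(A')\to H$ is onto. The kernel of the evaluation consists of the pairs $(0,\varphi)$ with $\varphi(o)=0$ and $\varphi(L)\subset K$. As $P$ is projective over $k$, we obtain an isomorphism of graded $k$-modules
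\begin{equation}\label{eq:step}
H(A')\cong P\oplus\Hom(L,K).
\end{equation}
Because $L$ is finite projective, the right hand side lies in $\cM(\cP)$ and has projective dimension at most $\pd K$. The unit evaluates to $o$, so it splits.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $k$ be a quotient of a regular noetherian ring $Q$ of finite Krull dimension. If $H(A)$ is finite, or degreewise finite and bounded below, or degreewise finite and bounded above, then $A$ has a cover whose homology has the same property.
\end{corollary}
\begin{proof}
The ring $Q$ has finite global dimension, so Proposition \ref{prop:cover} applies to $A$ as a dga over $Q$. Let $C\to A$ be the resulting cover, with $C$ cofibrant. As $C$ is homotopy equivalent to $H(C)$, the $k$-dga $k\ot_QC$ has homology $k\ot_QH(C)$. Thus $k\ot_QC\to A$ is a cover as required.
\end{proof}

\begin{corollary}\label{cor:ungraded}
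Let $k$ be any commutative ring and $\Gamma$ a $k$-algebra which is finitely generated as a module. Then $\Gamma$ is a quotient of a $k$-algebra $\Lambda$ which is finitely generated projective as a module and has split unit.
\end{corollary}
\begin{proof}
Choose module generators $x_1=1,x_2,\dots,x_n$ and write $x_ix_j=\sum_rc_{ij}^rx_r$. Let $Q$ be a polynomial ring over $\mZ$ on $n^3$ variables, mapped to the $c_{ij}^r\in k$. The $Q$-span of the $x_i$ is a $Q$-subalgebra of $\Gamma$. By Proposition \ref{prop:cover} it has a cover $C$ over $Q$ with finite homology. Take $\Lambda=k\ot_QH_0(C)$.
\end{proof}

A map $\Lambda\to H_0(A)$ need not lift to $A$ in the homotopy category of dgas. We get around this by using only the generators and relations of $\Lambda$, and not the higher syzygies.

\begin{lemma}\label{lem:skeleton}
Let $\Lambda=k\oplus W$ be a $k$-algebra in degree $0$, where $k$ is spanned by the unit and $W$ is projective. There is a non-negatively graded dga $G$ with $H_0(G)=\Lambda$ and $H_n(G)\cong\Lambda\ot W^{\ot3n}$, such that every algebra map $\Lambda\to H_0(A)$ is induced by a dga map $G\to A$.
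\end{lemma}
\begin{proof}
Let $G$ be the tensor algebra on $W$ in degree $0$ and $W\ot W$ in degree $1$. For $a,b\in\Lambda$, write $[a]$ for $a$ viewed in $k\oplus W\subset G_0$, and $[a|b]$ for the image of $a\ot b$ in $W\ot W$. Put $d[a|b]=[a][b]-[ab]$. This is well defined, since the right hand side vanishes if $a$ or $b$ is a scalar. Given $\Lambda\to H_0(A)$, lift $W$ to cycles of $A$. The image of $[a][b]-[ab]$ is then a boundary, and projectivity of $W\ot W$ provides $G\to A$.

By associativity in $\Lambda$, the element
\[z(a,b,c)=[a][b|c]-[ab|c]+[a|bc]-[a|b][c]\]
is a cycle. We claim that the map
\[\Lambda\oplus(G\ot W^{\ot2})\oplus(G\ot W^{\ot2})\oplus(G\ot W^{\ot3})\longrightarrow G,\]
given on the four summands by $[a]$, $g\,[a|b]$, $g\,d[a|b]$ and $g\,z(a,b,c)$, is bijective. Filter both sides by the number of letters from $W$. On the associated graded, the third map becomes $g[a][b]$. The fourth becomes $-g[a|b][c]$ modulo the image of the second. Every word with at least two letters ends in exactly one of the patterns $[a|b]$, $[a][b]$ and $[a|b][c]$. This proves the claim.

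The images of the first and the last summand are subcomplexes. The two middle summands together form a subcomplex isomorphic to the cone of an identity map. Hence $H_0(G)=\Lambda$ and $H_n(G)\cong H_{n-1}(G)\ot W^{\ot3}$ for $n\geq1$.
\end{proof}

\begin{proposition}\label{prop:onesign}
If $H(A)$ is degreewise finite and concentrated in degrees $\geq0$, or in degrees $\leq0$, then $A$ has a cover whose homology has the same property.
\end{proposition}
\begin{proof}
Choose a surjection $\Lambda\to H_0(A)$ as in Corollary \ref{cor:ungraded}. In the first case, let $C\to A$ be a cofibrant replacement of the map $G\to A$ from Lemma \ref{lem:skeleton}.

In the second case, the connective cover $\tau_{\geq0}A\subset A$ maps to $H_0(A)$ by a surjective quasi-isomorphism. The pullback $\tau_{\geq0}A\times_{H_0(A)}\Lambda$ therefore has homology $\Lambda$. Let $C$ be a cofibrant replacement of it.

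In both cases, choose a degreewise finite free module $V$ in positive, respectively negative, degrees and a map to the cycles of $A$ which hits all homology in nonzero degrees. By \eqref{eq:kunneth}, $C\langle V\rangle\to A$ is a cover of the required kind.
\end{proof}

\section{Small minimal models}\label{sec:small}

The remaining arguments use only the following properties of a finiteness condition.

\begin{definition}\label{def:adm}
A class $\cM$ of graded modules is \emph{admissible} if
\begin{enumerate}[(i)]
\item it is closed under isomorphisms, extensions, kernels of surjections between members, and tensor products of projective members,
\item every member is a quotient of a projective member, and
\item every dga with homology in $\cM$ has a cover with homology in $\cM$.
\end{enumerate}
\end{definition}

Until Theorem \ref{thm:general} is proved, we fix an admissible class $\cM$, a dga $A$ with $H(A)\in\cM$, and $1\leq\ell\leq\infty$ with $\pd H(A)\leq\ell$. Conditions involving $\ell$ are void if $\ell=\infty$.

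\begin{proposition}\label{prop:cells}
Let $B\to A$ be a resolution with $F_\ell B=B$. Let $C_0\to F_0B$ be a map from a cofibrant dga such that $C_0\to A$ is a cover with homology in $\cM$. Then it extends to a map of filtered dgas $C\to B$ with $F_0C=C_0$, such that $C$ is a resolution of $A$ and the columns $E^1_s(C)$ are projective, lie in $\cM$, and vanish for $s>\ell$.
\end{proposition}
\begin{proof}
We construct dgas $C_s$ over $B$ whose underlying algebras are $C_0\langle V_1\oplus\dots\oplus V_s\rangle$. Here $V_r$ is a projective member of $\cM$, with $(V_r)_t$ placed in degree $r+t$. We give $V_r$ weight $r$ and $C_0$ weight $0$, and filter by weight. We will have $dV_r\subset F_{r-1}$, and $K_r(C_s)$ will die for $r<s$.

Suppose $C_s$ is constructed. In its associated graded the $V_r$ consist of cycles. By \eqref{eq:kunneth}, each column of $E^1(C_s)$ is a finite direct sum of modules
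\[H(C_0)\ot V_{r_1}\ot H(C_0)\ot\dots\ot V_{r_n}\ot H(C_0).\]
So the columns are projective members of $\cM$. By Lemma \ref{lem:syz}(i) and induction, $K_r(C_s)\in\cM$ for $r\leq s$.

Choose a surjection $V_{s+1}\to K_s(C_s)$ from a projective member of $\cM$. Lift it to the cycles of $F_sC_s$, and use the lift as the differential on $V_{s+1}$. The images of these cycles in $F_sB$ represent elements of $K_s(B)$, so they are boundaries in $F_{s+1}B$. Since $V_{s+1}$ is projective, $C_s\to B$ extends to a filtered map $C_{s+1}\to B$. We have $F_sC_{s+1}=F_sC_s$, and $K_s$ now dies.

By Lemma \ref{lem:syz}, the union $C_\infty$ is a resolution. This settles the case $\ell=\infty$. Otherwise put $C=C_\infty^{[\ell]}$. The map to $B$ is still filtered because $F_\ell B=B$. The module $K_{\ell-1}(C_\infty)$ lies in $\cM$. It is an $\ell$-th syzygy of $H(A)$, hence projective. Lemma \ref{lem:trunc} finishes the proof.
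\end{proof}

\begin{theorem}\label{thm:general}
The dga $A$ has a minimal model of length at most $\ell$ with columns in $\cM$. Its column $E_0$ can be taken to be $H(C_0)$, for any cover $C_0\to A$ with homology in $\cM$. Any two such models $E$ and $E'$ admit $E_2$-equivalences $E\leftarrow X\to E'$ from a third one, compatible with the augmentations to $H(A)$.
\end{theorem}
\begin{proof}
For existence, apply Proposition \ref{prop:cells} to $B=A$ and a cofibrant cover $C_0$. Then apply Lemma \ref{lem:transfer} to the resulting $C$.

For uniqueness, use Lemma \ref{lem:rect} to factor the two models as $E\to U\to A$ and $E'\to U'\to A$. If $\ell$ is finite, replace $U$ and $U'$ by $U^{[\ell]}$ and $U'^{[\ell]}$. The maps $E\to U$ and $E'\to U'$ remain quasi-isomorphisms on every $F_s$, because $F_\ell E=E$ and $F_\ell E'=E'$.

Consider the filtered dga $B=U\times^h_AU'$. It satisfies $F_\ell B=B$. Since $E_0\to H(A)$ is onto, the long exact sequences of the mapping fibres give
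\[E^1_0(B)=E_0\times_{H(A)}E'_0,\qquad E^1_s(B)=E_s\oplus E'_s\quad(s\geq1).\]
The differential is determined by the two projections, so $E^1(B)$ is the complex $E\times_{H(A)}E'$. Hence $B\to U\to A$ is a resolution.

The module $H(F_0B)$ is an extension of $E_0$ by the kernel of $E'_0\to H(A)$, and so lies in $\cM$. Choose a cofibrant cover $C_0\to F_0B$ with homology in $\cM$. Proposition \ref{prop:cells} extends it to $C\to B$. Now form
\[Z=C\times^h_UE\qquad\text{and}\qquad Z'=Z\times^h_{U'}E',\]
where $Z$ maps to $U'$ through $C$ and $B$. By Lemma \ref{lem:pullback}, the projections $Z'\to Z\to C$ are $E_1$-equivalences. Lemma \ref{lem:transfer} gives an $E_1$-equivalence $X\to Z'$ from a minimal \dainf-algebra with $X\cong E^1(C)$.

Composing with the projections, we obtain morphisms $X\to E$ and $X\to E'$. On $E^1$ they are the two components of $E^1(C)\to E^1(B)=E\times_{H(A)}E'$. So they are maps of resolutions of $H(A)$, and therefore $E_2$-equivalences. The composite $X\to E\to A$ makes $X$ a minimal model of the required size.
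\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The columns of a minimal model resolve $H(A)$, which gives necessity. The class of all graded modules is admissible, since the tensor algebra on a free module mapping onto the cycles is a cover. In cases (b), (c) and (d), the class $\cM(\cP)$ is admissible by Proposition \ref{prop:cover}. Now apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
Over a noetherian ring, each of the classes of graded modules named in Corollary \ref{cor:regular} and Proposition \ref{prop:onesign} satisfies (i) and (ii) of Definition \ref{def:adm}. Those two results supply (iii). Apply Theorem \ref{thm:general} with $\ell=\infty$.
\end{proof}

Theorem \ref{thm:general} for the class of all modules and $\ell=\infty$ shows that our models are linked to those of \cite{Sa} by a single span of $E_2$-equivalences. We also obtain a classification in terms of small objects only.

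\begin{corollary}
Let $\cP$ and $\ell$ be as in Theorem \ref{thm:main}. Passing to minimal models gives a bijection between
\begin{enumerate}[(i)]
\item quasi-isomorphism classes of dgas whose homology has a resolution of length at most $\ell$ by modules in $\cP$, and
\item minimal \dainf-algebras of length at most $\ell$ with split unit, columns in $\cP$, and $E^2_s=0$ for $s>0$, modulo the equivalence relation generated by $E_2$-equivalences between them.
\end{enumerate}
\end{corollary}
\begin{proof}
A model of $A$ is also a model of the target of any quasi-isomorphism $A\to A'$. So the map is well defined by Theorem \ref{thm:main}. For $E$ as in (ii) the spectral sequence collapses. Thus $E$ is a minimal model of $UE$ with its filtration forgotten, and the map is onto. If $E$ is a model of $A$, then $UE\to A$ is a quasi-isomorphism. If $E\to E'$ is an $E_2$-equivalence, then $E$ is a model of $UE'$, so $UE$ and $UE'$ are quasi-isomorphic. Hence the map is injective.
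\end{proof}

\begin{remark}\label{rem:zero}
A minimal model of length $0$ exists if and only if $H(A)$ is projective with split unit. This is Lemma \ref{lem:transfer} for the trivial filtration. For $\pd H(A)\geq1$, the least length of a minimal model is exactly $\pd H(A)$.
\end{remark}

\section{Examples and an application}\label{sec:ex}

\begin{example}
Let $k$ be a principal ideal domain, and suppose that $H(A)$ is generated as a module by $1$ and $n-1$ further homogeneous elements. One step of the construction in Proposition \ref{prop:cover} suffices. In \eqref{eq:step} we may take $L$ free of rank $n-1$. Then $P$ has rank $n$ and $K$ has rank at most $n$. Hence $A$ has a minimal model with two columns, where $E_0$ is free of rank at most $n+(n-1)n=n^2$ and $E_1$ is isomorphic to a submodule of $E_0$. This applies to the integral cochains of any finite CW complex.
\end{example}

The higher operations cannot in general be removed from a finite model. Over a field, a dga with finite dimensional homology need not be quasi-isomorphic to a finite dimensional dga \cite{Or}, although it is if it is connective \cite{RS}. For ordinary algebras, however, we get a statement without higher operations.

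\begin{corollary}
Let $\Gamma$ be a $k$-algebra, not necessarily commutative, which has a resolution of length at most $\ell$ by finitely generated projective $k$-modules, where $\ell\geq1$. Then it has such a resolution which is a dga and whose augmentation is an algebra map.
\end{corollary}
\begin{proof}
Take a minimal model $E$ of $\Gamma$ as in Theorem \ref{thm:main}(b). The row $E_{*0}$, with the differential $m_{11}$ and the product $m_{02}$, is such a dga.
\end{proof}

For commutative algebras over a noetherian ring this is classical and follows by truncating a Tate resolution, compare \cite[\S2.1]{Av}. That argument starts from a polynomial ring modulo monic relations in each variable, and it has no direct analogue for free associative algebras.

We now turn to the unbounded case.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a prime $p$, and let $\Gamma=\mZ[x,y]/(xy-p)$ with $|x|=1$ and $|y|=-1$. For $t\geq0$ we have $\Gamma_t=\mZ x^t$ and $\Gamma_{-t}=\mZ y^t$. The module $\Gamma/(x^j,y^j)$ is $\mZ/p^j$ in degree $0$ and vanishes in degrees $t$ with $|t|\geq j$. Put
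\[J=\bigoplus_{j\geq1}S^{2j}\bigl(\Gamma/(x^j,y^j)\bigr)^{\oplus j}.\]
The $j$-th summand lives in degrees $j<t<3j$, so $J$ is degreewise finite. Let $A=\Gamma\oplus J$ be the trivial square-zero extension, with zero differential. Then $A$ is degreewise finite, and $A_{2j}$ has a direct summand $(\mZ/p^j)^j$.

The column $E_0$ of a minimal model is a graded ring mapping onto $A$. So it suffices to show that there is no surjection of graded rings $D\to A$ with every $D_t$ free abelian of finite rank. Suppose there is one. Let $N$ be the rank of $D_0$, and lift $x$ and $y$ to $\xi\in D_1$ and $\eta\in D_{-1}$.

The subgroups $\xi^tD_{-t}\subset D_0$ decrease with $t$. Their spans in $\mQ\ot D_0$ are therefore constant for $t\geq r$, for some $r\geq1$. Put $\epsilon=\xi^r\eta^r$. For each $t\geq r$ there are an integer $m\neq0$ and an element $w\in D_{-t}$ with $m\epsilon=\xi^tw$. It follows that
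\[m\epsilon D_t=\xi^twD_t\subset\xi^tD_0.\]
So the free abelian group $\epsilon D_t$ has rank at most $N$. Its image in $A_t$ is $p^rA_t$, which is thus generated by $N$ elements for every $t\geq r$. But for $j>\max(r,N)$, the group $p^rA_{2j}$ has a direct summand $(\mZ/p^{j-r})^j$, and this needs $j$ generators. We have reached a contradiction.
\end{proof}

\begin{remark}
The homology in this example has a resolution of length $1$ by degreewise finite free modules. So Theorem \ref{thm:main} is false for the class of all degreewise finite projective modules.

One case is not settled here. We do not know whether the hypothesis on $k$ in Theorem \ref{thm:noeth}(i) can be weakened to $k$ being noetherian. By Theorems \ref{thm:main} and \ref{thm:noeth}(ii), a dga without a termwise finitely generated model would then need homology of infinite projective dimension, occurring in both positive and negative degrees.
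\end{remark}

\section{Proofs of three lemmas}\label{sec:lemmas}

We write $\pr\colon TSX\to SX$ for the projection. Suppose that families $(b_n)$ and $(f_n)$ satisfy \eqref{eq:unit}, but not necessarily any other relation. Then
\begin{equation}\label{eq:degenerate}
\pr bb\quad\text{and}\quad\pr(fb-bf)\quad\text{vanish on degenerate words.}
\end{equation}
To see this, fix an occurrence of $u$ in the word. A term can only be nonzero if this $u$ enters some $b_2$, directly or after applying $f_1$. If $u$ is an interior letter, it is multiplied with its left or its right neighbour, and the two terms cancel. If $u$ is the first or the last letter, it is multiplied with its only neighbour or with the value of an operation on all the other letters. Again the two terms cancel.

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
We first construct the differential on $E$ and the chain map $f_1$. On $E_0$ we take the zero differential and a choice of representing cycles in $F_0X$. Since the unit splits, we can arrange $f_1(1)=1$.

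Assume that $f_1\colon F_{s-1}E\to F_{s-1}X$ is a quasi-isomorphism. By projectivity there is a linear map $\sigma\colon E_s\to F_sX$ choosing representatives. Then $d\sigma$ takes values in the cycles of $F_{s-1}X$. Again by projectivity, $d\sigma=f_1\delta+d\lambda$, where $\delta$ maps $E_s$ to the cycles of $F_{s-1}E$ and $\lambda$ maps $E_s$ to $F_{s-1}X$. Put $d=\delta$ and $f_1=\sigma-\lambda$ on $E_s$. By the five lemma, $F_sE\to F_sX$ is a quasi-isomorphism.

Let $\bar E=E/k1$ and $N=(S\bar E)^{\ot n}$. Then $N$ is termwise projective, and its differential lowers the filtration. Write $\Hom^F$ for the complex of filtration preserving maps, with differential $\partial$. If $Y$ is a filtered complex with every $F_sY$ acyclic, then $\Hom^F(N,Y)$ is acyclic. Indeed, a null-homotopy of a cycle is constructed one column of $N$ at a time. On the $s$-th column this means lifting a map with values in the cycles of $F_sY$ through the differential of $F_sY$. Taking for $Y$ the cone of $f_1$, we see that
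\begin{equation}\label{eq:homqi}
f_1\colon\Hom^F(N,SE)\to\Hom^F(N,SX)\quad\text{is a quasi-isomorphism.}
\end{equation}

Now let $n\geq2$. Assume that filtered maps $b_j$ and $f_j$ satisfying \eqref{eq:unit} are given for $j<n$, and that the relations hold on words of length less than $n$. Provisionally set all further $b_j$ and $f_j$ to zero, with one exception. If $n=2$, let $b_2$ be given by \eqref{eq:unit} on degenerate words and by zero on a bigraded complement.

Let $\alpha$ and $\beta$ be the restrictions of $\pr bb$ and $\pr(fb-bf)$ to words of length $n$. By \eqref{eq:degenerate} they factor through $N$. Evaluate the identities
\[b(bb)=(bb)b\qquad\text{and}\qquad b(fb-bf)+(fb-bf)b=f(bb)\]
on words of length $n$. Since the relations hold on shorter words, this gives $\partial\alpha=0$ and $\partial\beta=f_1\alpha$.

By \eqref{eq:homqi} we can write $\alpha=-\partial v$. Then $\beta+f_1v$ is a cycle. Using \eqref{eq:homqi} again, we can change $v$ by a cycle so that $\beta+f_1v=\partial w$ for some $w$. Add $v$ to $b_n$ and $w$ to $f_n$. This replaces $\alpha$ by $\alpha+\partial v=0$ and $\beta$ by $\beta+f_1v-\partial w=0$. It preserves \eqref{eq:unit}, because $v$ and $w$ vanish on degenerate words.
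\end{proof}

For the other two lemmas we use twisting cochains. Let $B$ be a graded algebra with a derivation $d$ of degree $-1$, and let $b$ be a coderivation of $TSX$ of degree $-1$. Then $\Hom(TSX,B)$ is an algebra under the convolution product $\star$, and $\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi b$ is a derivation of it. If $X$ is an \ainf-algebra and $B$ is a dga, then $\tau=S^{-1}\pr f$ identifies morphisms $f\colon X\to B$ with maps $\tau$ of degree $-1$ such that
\[\partial\tau+\tau\star\tau=0,\qquad\tau(u)=1,\]
and $\tau$ vanishes on the empty word and on degenerate words of length at least $2$.

\begin{proof}[Proof of Lemma \ref{lem:pullback}]
Put $SZ=SX\oplus SY\oplus B$, filtered summandwise. Let $\tau,\tau'\colon TSZ\to B$ be the twisting cochains of $f$ and $g$, composed with the projections to $TSX$ and $TSY$. Let $h\colon TSZ\to B$ be the projection onto the summand $B$ of $SZ$, and let $\gamma=1+h$ in the convolution algebra.

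Define a coderivation $b$ of $TSZ$ as follows. Its components in $SX$ and $SY$ are the structure maps of $X$ and $Y$, composed with the projections. Its component in $B$ is
\[hb=dh+\tau\star\gamma-\gamma\star\tau'.\]
The projections commute with $b$, so $\partial\tau=-\tau\star\tau$ and $\partial\tau'=-\tau'\star\tau'$. The definition says that $\partial\gamma=\gamma\star\tau'-\tau\star\gamma$. Omitting $\star$, we compute
\[\partial\partial\gamma=(\gamma\tau'-\tau\gamma)\tau'-\gamma\tau'\tau'+\tau\tau\gamma+\tau(\gamma\tau'-\tau\gamma)=0.\]
Hence $hbb=0$. The other components of $bb$ vanish as well, so $Z$ is an \ainf-algebra. The element $(u,u,0)$ satisfies \eqref{eq:unit}, because $\tau$ and $\tau'$ take the value $1$ on it and $h$ vanishes on it.

On words of length one, the formula for $b$ is the differential of the mapping fibre. The map $h$ gives a filtered chain homotopy between the two composites to $B$. The kernel of the surjection $F_sZ\to F_sX$ is the mapping fibre of $F_sY\to F_sB$, which is acyclic if $g$ is an $E_1$-equivalence. Finally, if $f$ and $g$ are maps of dgas, then $b_n=0$ for $n\geq3$.
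\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rect}]
Choose a bigraded splitting $E=k1\oplus\bar E$. Let $UE$ be the tensor algebra on $\bigoplus_{n\geq1}S^{-1}(S\bar E)^{\ot n}$, filtered by total horizontal degree. Let $\tau\colon TSE\to UE$ be the desuspension on nonempty words in $S\bar E$. Put $\tau(u)=1$, and let $\tau$ vanish on the empty word and on longer degenerate words.

Define a derivation $d$ on the generators by $d\tau=-\tau b-\tau\star\tau$. By the cancellation in \eqref{eq:degenerate}, this equation also holds on degenerate words. Thus $\partial\tau=-\tau\star\tau$. It follows that $dd\tau=\partial\partial\tau=0$, so $UE$ is a filtered dga. The twisting cochain $\tau$ defines $\iota$. Any twisting cochain from $E$ to a dga $A$ prescribes values on the generators of $UE$, and these define the required dga map.

To see that $\iota$ is an $E_1$-equivalence, filter $F_sUE$ further by the number of letters from $\bar E$. The subcomplex with at most one letter is $F_sE$. On the subquotient with $m\geq2$ letters, the differential consists of the differential of $\bar E$ and of splitting one generator into two. Each of the $m-1$ gaps between letters lies either inside a generator or between two generators. Up to a shift, the subquotient is therefore the tensor product of $F_s\bigl((S\bar E)^{\ot m}\bigr)$ with $m-1$ copies of the contractible complex $k\xrightarrow{=}k$. Hence $F_sE\to F_sUE$ is a quasi-isomorphism.
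\end{proof}

\end{document}
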